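# A short proof that SCAC is not strongly computably reducible to ω-SCAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes showed that the stable chain–antichain principle is not strongly computably reducible to its restriction to ω-ordered posets. We give a short proof that uses no tree labeling, Mathias forcing or transfinite recursion. It shows that every arithmetically generic stable poset is a witness. The same preliminaries give a short proof of Hughes's Weihrauch separation.

## 1. Introduction

A *solution* to a poset $P$ is an infinite chain or antichain. A point $x$ is *small*, *large* or *isolated* if all but finitely many points are, respectively, above $x$, below $x$, or incomparable with $x$. Following Hirschfeldt and Shore [5], $P$ is *stable* if every point is small or isolated, or every point is large or isolated. It is *ω-ordered* if $x\le_P y$ implies $x\le y$.

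The problem $\mathsf{SCAC}$ asks for a solution to a stable poset, and $\omega\text{-}\mathsf{SCAC}$ is its restriction to ω-ordered posets. The statement $\mathsf{SCAC}\le_{\rm sc}\omega\text{-}\mathsf{SCAC}$ means that every stable $G$ computes a stable ω-ordered $H$, each of whose solutions computes a solution to $G$.

As in [1], posets have domain $\omega$. Hughes's definitions allow other domains, but his proof treats every number as a point of the computed poset. Section 5 shows that the separation fails if arbitrary domains are allowed.

**Previous results.** Hughes [6] proved that the two problems are computably equivalent (Theorem 3.4) but not Weihrauch equivalent (Corollary 4.5). His main result (Theorem 4.9 and Corollary 4.10) is that $\mathsf{SCAC}\not\le_{\rm sc}\omega\text{-}\mathsf{SCAC}$. I know of no other proof of it.

His proof builds $G$ together with a family $\mathcal D$ of auxiliary sets and with Mathias approximations to solutions of all $G$-computable instances. Each diagonalization step uses up to two applications of the tree labeling method of Dzhafarov [2], developed further in [4], followed by a four-case analysis.

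We prove the following, with "generic" as defined in Section 2.

**Theorem.** *Let $G$ be any generic poset. Then $G$ is stable, and:*

1. *for every arithmetical $X$, the join $G\oplus X$ computes no solution to $G$;*
2. *every stable ω-ordered poset $H\le_T G$ has a solution that computes no solution to $G$.*

*In particular, $\mathsf{SCAC}\not\le_{\rm sc}\omega\text{-}\mathsf{SCAC}$.*

This contains Hughes's Theorem 4.9: take $\mathcal D$ to be the family of infinite arithmetical sets. It also gives a witness computable in $\emptyset^{(\omega)}$.

**What is new.** We replace tree labeling by one definition. For a finite set $E$, we collect the points whose limit behavior in $G$ is forced by the assumption that $E$ is a partial solution to $H$. This definition is arithmetical and does not mention the backward functional. Consequently $G$ needs no special construction, and one argument treats chains and antichains alike. The four-case analysis is replaced by appending a single block to a condition.

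The forcing is a simplified form of that of Astor, Dzhafarov, Solomon and Suggs [1], which Hughes also uses. I keep Hughes's idea of controlling points of $H$ by single points of $G$ and then contradicting ω-orderedness.

## 2. Preliminaries

### Good sets

In a stable poset, give the isolated points *color* $0$ and the other points color $1$. A set is *$0$-good* if it is an antichain of points of color $0$, and *$1$-good* if it is a chain of points of color $1$. It is *good* if it is either. The following facts are immediate.

- **(P1)** The solutions are exactly the infinite good sets. Subsets of $i$-good sets are $i$-good.
- **(P2)** If $E$ is finite and $i$-good, so is $E\cup\{x\}$ for all sufficiently large $x$ of color $i$. Hence, if $X$ is infinite and monochromatic in $P$, then $P\oplus X$ computes a solution contained in $X$, by a greedy search.
- **(P3)** A stable ω-ordered poset has no large points. So in such a poset, every point below a point of color $1$ has color $1$.

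Write $E\sqsubseteq Y$ if the finite set $E$ is an initial segment of $Y$ in the usual order of $\omega$. For a Turing functional $\Psi$, let $\Psi[Y]=\{w:\Psi^Y(w){\downarrow}=1\}$. When $Y$ is finite, we count only computations that make no query beyond $\max Y$. Thus $\Psi[Y]=\bigcup_{E\sqsubseteq Y}\Psi[E]$.

### Generic posets

A *condition* $p$ consists of a number $n_p$, a partial order $\le_p$ on $[0,n_p)$, and a $\le_p$-downward closed set $S_p$. A poset on an initial segment of $\omega$, or on $\omega$, *respects* $p$ if it restricts to $\le_p$ and each of its points $y\ge n_p$ is above all of $S_p$ and incomparable with all of $[0,n_p)\setminus S_p$. A condition $q$ *extends* $p$ if $\le_q$ respects $p$ and $S_q\cap[0,n_p)=S_p$.

So to extend $p$, we append an arbitrary finite poset and add an arbitrary downward closed subset of it to $S_p$.

A poset $G$ on $\omega$ is *generic* if it respects some member of every dense arithmetical set of conditions. Such a $G$ respects conditions with $n_p$ arbitrarily large, so it is stable. If $G$ respects $p$, then $S_p$ is the set of points of color $1$ in $[0,n_p)$. As an oracle, $G$ is the order relation alone, without the colors.

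Write $p\Vdash\varphi(\dot G)$ if $\varphi$ holds of every generic poset respecting $p$. We use the basic facts about forcing in arithmetic (see [3, Chapter 7]):

- Every condition is respected by a generic poset.
- For each arithmetical formula $\varphi$, the relation $p\Vdash\varphi(\dot G,\bar n)$ is arithmetical in $(p,\bar n)$.
- Every arithmetical sentence true of a generic $G$ is forced by some condition that $G$ respects.

**Lemma 1 (recoloring).** *Let $G$ be generic and respect $p$, and let $u,v\ge n_p$ be distinct. Prescribe colors for $u$ and $v$, not giving $0$ to the lower and $1$ to the upper if they are $G$-comparable. Then for every $n$, some generic $G'$ respects $p$, agrees with $G$ on $[0,n)$, and gives $u,v$ the prescribed colors. In particular, any finitely many computations from $G$ can be preserved.*

*Proof.* Take an extension $q$ of $p$ that $G$ respects, with $n_q>n,u,v$. Replace $S_q$ by the union of $S_p$ and the $\le_q$-downward closure of those of $u,v$ that are to have color $1$. The result still extends $p$. Let $G'$ be any generic poset respecting it. ∎

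The next lemma is part 1 of the Theorem. Its argument is standard; compare [6, Lemma 4.8].

**Lemma 2.** *If $G$ is generic and $X$ is arithmetical, then $G\oplus X$ computes no solution to $G$.*

*Proof.* Suppose $\Gamma^{G\oplus X}$ is a solution, and let $G$ respect a condition $p$ forcing this. Choose distinct $u,v\ge n_p$ in the solution. Recolor them with different colors, preserving the computations that put them in the solution. The new generic poset respects $p$, so it has a solution containing both colors. This contradicts (P1). ∎

## 3. Proof of part 2

Let $G$ be generic, and let $H=\Phi^G$ be stable and ω-ordered. Write $g$ and $h$ for their color functions, and $\dot H$ for $\Phi^{\dot G}$. Suppose, for a contradiction, that every solution to $H$ computes a solution to $G$. Then (P2) and Lemma 2 give:

> **(1)** Every infinite arithmetical set contains infinitely many points of each color, both in $G$ and in $H$.

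### Step 1. An arithmetical set $R$

Let $t=\langle p,i,\ell\rangle$ code a condition and two colors. For each finite set $E$, put

$$N_t(E)=\{w:\ p\Vdash \text{“if $E$ is $i$-good in $\dot H$, then $w$ has color $\ell$ in $\dot G$”}\}.$$

Here "$i$-good in $\dot H$" includes the assertion that $\dot H$ is a stable poset. The relation $N=\{(t,E,w):w\in N_t(E)\}$ is arithmetical. Define partial functions

$$f_{t,E}(x)=\min\bigl(N_t(E\cup\{x\})\setminus N_t(E)\bigr).$$

We choose $R=\{r_0<r_1<\cdots\}$ by the usual construction of a cohesive set. Let $\mathcal F_k$ consist of those $f_{t,E}$ with $t\le k$ and $E\subseteq\{r_0,\dots,r_{k-1}\}$ that are finite-to-one. These families are finite and increase with $k$. We arrange:

- **(R1)** Each $f\in\mathcal F_k$ is defined at all or at none of $r_k,r_{k+1},\dots$.
- **(R2)** If $j<k$ and $f,f'\in\mathcal F_k$, then $f(r_j)<f'(r_k)$ whenever both are defined.

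Start with $X_{-1}=\omega$. At stage $k$, the domains of the functions in $\mathcal F_k$ cut $X_{k-1}$ into finitely many cells. Let $X_k$ be the first infinite cell. Let $r_k$ be its least element that exceeds all earlier $r_j$ and satisfies (R2). Only finitely many elements fail, since the functions are finite-to-one.

The construction is computable in $N'''$, so $R$ is arithmetical.

### Step 2. Fixing the backward functionals

For each $i\in\{0,1\}$, there are a functional $\Psi_i$, a color $\ell_i$, and a finite set $E_i\subseteq R$ that is $i$-good in $H$, such that:

> **(2)** Every finite $F$ that is $i$-good in $H$, with $E_i\sqsubseteq F\subseteq R$, is an initial segment of an infinite $Y\subseteq R$ such that $Y$ is $i$-good in $H$ and $\Psi_i[Y]$ is infinite and $\ell_i$-good in $G$.

This is the Baire category argument. If the assertion fails, start with the empty set and run through all pairs $(\Psi,\ell)$. For each pair, end-extend the current set to a counterexample $F$ to (2) for that pair. Then add one more point of $R$, keeping the set $i$-good by (1) and (P2). The union is a solution to $H$ that computes no solution to $G$, contrary to our assumption.

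### Step 3. Points of $G$ control points of $H$

**Claim.** *For each $i\in\{0,1\}$ there is $f_i\in\bigcup_k\mathcal F_k$ such that, for all sufficiently large $x\in R$, the value $f_i(x)$ is defined and*

$$h(x)=i\ \Longrightarrow\ g(f_i(x))=\ell_i. \tag{3}$$

*Proof.* By (1) and (2), $G$ respects a condition $p$ forcing the following arithmetical sentences.

- (i) $\dot H$ is stable, and every infinite $N$-computable set has infinitely many points of color $i$ in $\dot H$.
- (ii) If $F$ is finite and $i$-good in $\dot H$, and $E_i\sqsubseteq F\subseteq R$, then $\Psi_i[F]$ is $\ell_i$-good in $\dot G$.

Put $t=\langle p,i,\ell_i\rangle$.

First, every $f_{t,E}$ is finite-to-one. Suppose the $N$-computable set $X=\{x:f_{t,E}(x)=w\}$ is infinite. Consider any generic $G'$ respecting $p$ for which $E$ is $i$-good in $\Phi^{G'}$. By (i) and (P2), $E\cup\{x\}$ is $i$-good in $\Phi^{G'}$ for some $x\in X$. Since $w\in N_t(E\cup\{x\})$, the point $w$ has color $\ell_i$ in $G'$. As $G'$ was arbitrary, $w\in N_t(E)$. This contradicts the definition of $f_{t,E}$.

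Now take $Y$ from (2), applied to $E_i$ itself. Whenever $E_i\sqsubseteq E\sqsubseteq Y$, we have

$$\Psi_i[E]\ \subseteq\ N_t(E)\ \subseteq\ g^{-1}(\ell_i).$$

The first inclusion holds by (ii). The second holds because $G$ respects $p$ and $E$ is $i$-good in $H$.

Each of these sets $N_t(E)$ is arithmetical and monochromatic in $G$, hence finite by (1). Their union contains the infinite set $\Psi_i[Y]$. So for infinitely many such $E$, the function $f_{t,E}$ is defined at the next element of $Y$ after $E$.

Choose such an $E$ whose next element is $r_k$ with $k\ge t$, and put $f_i=f_{t,E}$. Then $f_i\in\mathcal F_k$, and by (R1) it is defined at all of $r_k,r_{k+1},\dots$. If $x\in R$ is sufficiently large and $h(x)=i$, then $E\cup\{x\}$ is $i$-good in $H$. Since $f_i(x)\in N_t(E\cup\{x\})$, we get $g(f_i(x))=\ell_i$. ∎

### Step 4. The contradiction

Choose a tail $R^*$ of $R$ on which $f_0,f_1$ are defined and satisfy (3), and whose points are greater than, and $H$-incomparable with, all points of $E_0$. By (R2) we may also assume

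$$f_i(x)<f_j(y)\qquad\text{for all } x<y \text{ in } R^* \text{ and } i,j\in\{0,1\}. \tag{4}$$

By (2) and (3), $G$ respects a condition $q$ forcing the following arithmetical sentences.

- (a) $\dot H$ is stable and ω-ordered.
- (b) For $x\in R^*$ and $i\in\{0,1\}$, if $f_i(x)$ has color $1-\ell_i$ in $\dot G$, then $x$ has color $1-i$ in $\dot H$.
- (c) If a finite $F\subseteq R^*$ is $0$-good in $\dot H$, then $\Psi_0[E_0\cup F]$ is good in $\dot G$.

By (1) and (4), pick $z\in R^*$ with $h(z)=0$ and $f_0(z),f_1(z)\ge n_q$. Applying (2) to $E_0\cup\{z\}$ gives a finite $F\subseteq R^*$ with minimum $z$ such that $\Psi_0[E_0\cup F]$ contains distinct numbers $a,b\ge n_q$. These two computations do not consult the poset.

Let $B=[n_q,n)$ be an interval containing $a$, $b$, $f_0(F)$ and $f_1(F)$. Extend $q$ by appending $B$ as follows.

- If $\ell_1=0$, make $B$ an antichain of points of color $1$.
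- If $\ell_1=1$, make $B$ a chain of points of color $0$, ordered by the *reverse* of the usual order.

Let $G'$ be a generic poset respecting this extension, and put $H'=\Phi^{G'}$. In either case, all of $B$ has color $1-\ell_1$ in $G'$, and $\{a,b\}$ is not good in $G'$.

By (b), all of $F$ has color $0$ in $H'$. By (c), $F$ is therefore not an antichain in $H'$. By (a), there are $x<y$ in $F$ with $x<_{H'}y$. Put $u=f_1(x)$ and $v=f_0(y)$. Then $u,v\in B$, and $u<v$ by (4).

Apply Lemma 1 to $G'$ and $q$, giving $u$ color $1-\ell_1$ and $v$ color $1-\ell_0$, and preserving the computation of $x<_{H'}y$. The lemma applies: either $u$ and $v$ are incomparable, or $u$ is the upper point and receives color $0$.

We obtain a generic $G''$ respecting $q$ such that $x$ is below $y$ in $\Phi^{G''}$. By (b), $x$ has color $0$ there and $y$ has color $1$. This contradicts (P3) and proves the Theorem. ∎

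## 4. The Weihrauch separation

This section is independent of Section 3. It uses Hughes's idea of switching between small and large points. Generic posets remove the need for his computable construction and for the recursion theorem.

**Proposition 3** ([6, Corollary 4.5]). *There are no functionals $\Phi,\Psi$ such that, for every stable $P$, the poset $\Phi^P$ is stable and ω-ordered and $\Psi^{P\oplus Y}$ is a solution to $P$ for every solution $Y$ to $\Phi^P$.*

*Proof.* Suppose there are. Define $\Psi^P[F]$ as before, with $P$ as an additional oracle. Call a stable $P$ *hard* if it computes no solution to itself. By Lemma 2, generic posets and their duals are hard.

If $P$ is hard, then $\Phi^P$ has infinitely many points of each color, by (P2). So each finite good set in $\Phi^P$ is an initial segment of a solution. Hence:

> **(5)** If $P$ is hard and $F$ is finite and good in $\Phi^P$, then $\Psi^P[F]$ is good in $P$.

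Call $x$ *pinned for $P$* if $x=\max F$ for some finite chain $F$ of $\Phi^P$ such that $\Psi^P[F]$ contains points of both $P$-colors. If $P$ is hard, a pinned $x$ has color $0$ in $\Phi^P$. Otherwise $F$ would be $1$-good by (P3), contradicting (5).

Fix a generic $G$. Infinitely many points are pinned for $G$. If not, $G$ respects some $p$ forcing that none exceeds some $m$. Take an initial segment $F$ of an infinite chain of $\Phi^G$, with $\max F>m$ and with two numbers $\ge n_p$ in $\Psi^G[F]$. Recolor these numbers with different colors, preserving the relevant computations. Then $\max F$ is pinned, a contradiction.

By (P2), $\Phi^G$ has an infinite antichain of pinned points. Take an initial segment $E$ of it with distinct $a,b\in\Psi^G[E]$. Finitely many computations and numbers witness that $E$ is an antichain, that its points are pinned, and that $a,b\in\Psi^G[E]$. Take a condition $p$ that $G$ respects, with $n_p$ beyond all these numbers and oracle uses.

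Let $P$ be the dual of a generic poset respecting the condition $(n_p,\ \ge_p,\ [0,n_p)\setminus S_p)$. Then $P$ is hard. On $[0,n_p)$ it has the same order as $G$, but every color is reversed. So the points of $E$ are pinned for $P$ too, and $E$ is $0$-good in both $\Phi^G$ and $\Phi^P$.

By (5), $\{a,b\}$ is good in both $G$ and $P$. This is impossible, since its order is unchanged and its colors are reversed. ∎

## 5. Why the domain must be fixed

If instances could have arbitrary infinite domains, then $\mathsf{SCAC}\le_{\rm sc}\omega\text{-}\mathsf{SCAC}$ would hold for a coding reason.

Let $Z$ code a stable poset $P$ with domain $\{a_0<a_1<\cdots\}$. Passing to the dual if necessary, assume $P$ has no large points. Let $c_n$ be the number whose binary expansion is $1$ followed by the first $n$ bits of $Z$. Order $\{c_n:n\in\omega\}$ by

$$c_m\le_H c_n\iff m\le n\ \text{ and }\ a_m\le_P a_n.$$

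Then $H\le_T Z$ is stable and ω-ordered, and $c_n$ has the same color as $a_n$. Any solution $Y$ to $H$ computes $Z$ and the infinite monochromatic set $\{a_n:c_n\in Y\}$. By (P2), it computes a solution to $P$.
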